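\documentclass[10pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,cite}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\irn}{\int_{\mathbb{R}^N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{On the critical and almost critical problem for an elliptic equation\\ with an indefinite nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the positive solutions of
\[
-\Delta u=Q_\Omega|u|^{p-2}u\quad\text{in }\rn
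\]
at and near the critical Sobolev exponent $2^*$. Here $N\ge3$, and $Q_\Omega$ equals $1$ in a bounded smooth open set $\Omega$ and $-1$ outside it. We prove that a positive solution exists for $p=2^*$ whenever $\Omega$ is not contractible, which is a weaker hypothesis than that of Bahri and Coron for the Dirichlet problem. Existence persists, without blow-up, for slightly supercritical exponents. For arbitrary $\Omega$, and with no assumption on the energy, we show that the positive solutions of the critical problem form a compact set. As $p\nearrow2^*$, compactness can only be lost through a single bubble, located at a critical point of an explicit function. Under nondegeneracy assumptions this gives the exact number of positive solutions for $p<2^*$ close to $2^*$. If $\Omega$ is convex there is exactly one.
\end{abstract}

\section{Introduction}

Fix $N\ge3$ and a nonempty bounded smooth open set $\Omega\subset\rn$, possibly disconnected. Put $Q_\Omega:=1$ in $\Omega$ and $Q_\Omega:=-1$ in $\rn\smallsetminus\Omega$. We are concerned with the positive solutions of
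\begin{equation}\label{main}
\begin{cases}
-\Delta u=Q_\Omega|u|^{p-2}u,\\
u\in D^{1,2}(\rn)\cap L^p(\rn),
\end{cases}
\end{equation}
when $p$ is equal or close to $2^*:=\frac{2N}{N-2}$. We write $\|u\|^2:=\irn|\nabla u|^2$, and $|u|_s$ for the norm in $L^s(\rn)$. A positive solution $u$ is \emph{nondegenerate} if $-\Delta h=(p-1)Q_\Omega u^{p-2}h$ has no nontrivial solution $h\in D^{1,2}(\rn)$.

Equation \eqref{main} is the limit problem for a waveguide with a small self-focusing core \cite{AS,FW,CHS}. A basic question is how the shape of the core determines the number of positive solutions. Clapp, Morales-Encinos, Salda\~na and Soares \cite{CMSS} showed that for $p>2$ close to $2$ there is only one positive least energy solution, whatever the shape, and that this fails in an annulus for $p$ close to $2^*$. For $p\nearrow2^*$, Clapp, Pistoia and Salda\~na \cite{CPS} constructed concentrating solutions and obtained multiplicity for suitable $\Omega$. For $p=2^*$, Clapp, Faya and Salda\~na \cite{CFS} proved nonexistence in strictly starshaped sets. In the absence of symmetries, the existence results that we know of for $p=2^*$ require a sufficiently small or thin hole \cite{CPS,CFS}. These works do not decide whether topology alone produces a solution of the critical problem, nor which solutions exist besides those constructed. We answer both questions.

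Let $S$ be the best Sobolev constant and $\sigma:=S^{N/2}$. Let $b(\Omega)$ be the sum of the Betti numbers of $\Omega$ over a fixed field.

\begin{theorem}\label{thm:existence}
If $\Omega$ is not contractible, then the following hold.
\begin{enumerate}
\item[$(i)$] For $p=2^*$, problem \eqref{main} has a positive solution with $\sigma<\|u\|^2<2\sigma$. If all such solutions are nondegenerate, there are at least $b(\Omega)-1$ of them.
\item[$(ii)$] There are $\delta,C>0$ such that, for every $p\in(2^*-\delta,2^*+\delta)$, problem \eqref{main} has a positive solution with $u(x)\le C(1+|x|)^{2-N}$.
\end{enumerate}
\end{theorem}

For the Dirichlet problem
\begin{equation}\label{dirichlet}
-\Delta u=u^{p-1}\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
Bahri and Coron \cite{BC} obtained a solution for $p=2^*$ when $\Omega$ has nontrivial homology with coefficients in $\mathbb Z/2$ in some positive degree. As far as we know, it is open whether noncontractibility of a connected $\Omega$ suffices there; see \cite{Br}. Theorem~\ref{thm:existence} covers acyclic sets with nontrivial fundamental group. It also covers the union of two balls with disjoint closures, where \eqref{dirichlet} has no solution for $p\geq2^*$.

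To describe all positive solutions we need some notation. Set $\rho:=\sqrt{N(N-2)}$ and
\[
U(y):=\Big(1+\frac{|y|^2}{\rho^2}\Big)^{-\frac{N-2}2},\qquad
U_{\eps,\xi}(x):=\eps^{-\frac{N-2}2}U\Big(\frac{x-\xi}\eps\Big),\qquad
\psi(\xi):=\int_{\rn\smallsetminus\Omega}\frac{dx}{|x-\xi|^{2N}}\quad(\xi\in\Omega).
\]
The function $\psi$ is the one that governs the construction in \cite{CPS}. Let $\jb x:=1+|x|$, and let $E$ be the Banach space of continuous functions on $\rn$ with $\|u\|_E:=\sup\jb x^{N-2}|u(x)|<\infty$.

\begin{theorem}\label{thm:compactness}
Let $p_k\le2^*$, $p_k\to2^*$, and let $u_k$ be any positive solution of \eqref{main} with $p=p_k$. After passing to a subsequence, one of the following occurs.
\begin{enumerate}
\item[$(a)$] $(u_k)$ converges in $E$ and in $D^{1,2}(\rn)$ to a positive solution of \eqref{main} with $p=2^*$.
\item[$(b)$] $p_k<2^*$, $|u_k|_\infty\to\infty$, and the maximum points $x_k$ of $u_k$ converge to a critical point $\xi\in\Omega$ of $\psi$. With $\eps_k:=|u_k|_\infty^{-(p_k-2)/2}$ and $c_N:=\frac{4N\rho^{2N}}{(N-2)\sigma}$,
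\[
\|u_k-U_{\eps_k,x_k}\|\to0,\qquad u_k\le CU_{\eps_k,x_k},\qquad(2^*-p_k)\,|u_k|_\infty^{2^*}\to c_N\psi(\xi).
\]
\end{enumerate}
In particular, the set of positive solutions of \eqref{main} with $p=2^*$ is compact.
\end{theorem}

In case $(b)$ we say that $(u_k)$ \emph{concentrates at} $\xi$. Thus positive solutions never develop two bubbles, even if $\Omega$ is disconnected. This is different from \eqref{dirichlet}, where several bubbles may coexist \cite{BLR}. It allows us to count the solutions.

\begin{theorem}\label{thm:count}
Assume that all critical points of $\psi$, and all positive solutions of \eqref{main} with $p=2^*$, are nondegenerate. Then their numbers $n_\psi$ and $n_*$ are finite, and there is $p_0<2^*$ such that \eqref{main} has exactly $n_\psi+n_*$ positive solutions for every $p\in(p_0,2^*)$. All of them are nondegenerate, and $n_\psi+n_*\ge2b(\Omega)-1$.
\end{theorem}

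The next statement needs no nondegeneracy hypothesis.

\begin{corollary}\label{cor:unique}
If $\Omega$ is convex, then \eqref{main} has exactly one positive solution for every $p<2^*$ close enough to $2^*$, and this solution is nondegenerate. If $\Omega$ is not contractible, there are at least two positive solutions for every $p<2^*$ close enough to $2^*$.
\end{corollary}

For the almost critical Dirichlet problem in convex domains, see \cite{GrT,LWZ}.

One mechanism underlies these results. A bubble of width $\eps$ inside $\Omega$ feels the change of sign at order $\eps^N$, whereas two bubbles attract each other at order $\eps^{N-2}$. In \eqref{dirichlet} both effects have order $\eps^{N-2}$. That dominant interaction rules out several bubbles is familiar from the prescribed scalar curvature problem \cite{BC2,Li}, where the weight is smooth and positive. Here we must also exclude blow-up at the interface $\partial\Omega$. The usual combination of a Kelvin transform with moving planes \cite{dFLN,Han} is not available for $p<2^*$, since the weight it creates has the wrong monotonicity where $Q_\Omega=-1$. We move planes in Emden--Fowler variables instead, as in \cite{BM}, about centers lying outside $\Omega$. In the interior we use the moving sphere proof of Schoen's Harnack inequality \cite{CL,LZ} and keep its sharp constant. Since the equation holds in all of $\rn$, this shows at once that the highest bubble carries the whole mass of $u^{p-1}$, so no analysis of clusters is needed. Theorem~\ref{thm:existence} combines the two-bubble test functions of \cite{BC} with a barycenter argument as in \cite{BeC}.

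Our uniqueness result does not reach the exponents far from $2^*$, and we leave the following open.

\begin{question}
If $\Omega$ is convex, does \eqref{main} have exactly one positive solution for every $p\in(2,2^*)$?
\end{question}

The same question for \eqref{dirichlet} is Dancer's conjecture. Its planar case was settled recently in \cite{CLPZZ,BCDT}.

Section~\ref{sec:estimates} contains the decay estimates and the a priori bound near $\partial\Omega$. In Section~\ref{sec:almost} we prove Theorem~\ref{thm:compactness} and study the concentrating solutions. Theorem~\ref{thm:existence} is proved in Section~\ref{sec:existence}, and Theorem~\ref{thm:count} and Corollary~\ref{cor:unique} in Section~\ref{sec:count}.

\section{Decay and boundary estimates}\label{sec:estimates}

We write $Q:=Q_\Omega$, and $\nu$ for the exterior unit normal to $\partial\Omega$. Let $\Gamma(x)=\gamma_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. From now on we only consider exponents $p\ge p_1:=2+\frac7{2(N-2)}$, so that
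\begin{equation}\label{exponents}
(N-2)(p-2)\ge\tfrac72\qquad\text{and}\qquad(N-2)(p-1)\ge N+\tfrac32 .
\end{equation}
Note that $p_1<2^*$. Besides standard elliptic theory \cite{GT,BK}, we use three known facts.
\begin{enumerate}
\item[(F1)] The positive solutions of $-\Delta u=u^{2^*-1}$ in $\rn$ are the functions $U_{\eps,\xi}$ \cite{CGS}. They satisfy $\|U_{\eps,\xi}\|^2=\irn U_{\eps,\xi}^{2^*}=\sigma$.
\item[(F2)] The solutions $h\in D^{1,2}(\rn)$ of $-\Delta h=(2^*-1)U^{2^*-2}h$ are the linear combinations of $Z_0:=y\cdot\nabla U+\frac{N-2}2U$ and $Z_i:=\partial_iU$, $1\le i\le N$ \cite{BE}.
\item[(F3)] If $(w_k)$ is bounded in $D^{1,2}(\rn)$ and does not tend to $0$ in $L^{2^*}(\rn)$, there are $\eps_k>0$ and $\xi_k\in\rn$ such that a subsequence of $\eps_k^{(N-2)/2}w_k(\xi_k+\eps_k\,\cdot\,)$ has a nonzero weak limit \cite{So}.
\end{enumerate}

\subsection{Newtonian potentials and Poho\v zaev identities}

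Recall the elementary estimate
\begin{equation}\label{conv}
\Gamma*\jb{\,\cdot\,}^{-2-\gamma}\le C_\gamma\jb{\,\cdot\,}^{-\min\{\gamma,N-2\}}\qquad\text{for }\gamma>0,\ \gamma\ne N-2.
\end{equation}

\begin{lemma}\label{lem:potential}
Fix $C_0>0$.
\begin{enumerate}
\item[$(i)$] If $|F|\le C_0\jb{\,\cdot\,}^{-N-3/2}$ then, uniformly in $F$ and in $|y|\ge1$,
\[
(\Gamma*F)(y)=A|y|^{2-N}+B\cdot\nabla|y|^{2-N}+O(|y|^{\frac12-N}),\qquad A:=\gamma_N\irn F,\quad B:=-\gamma_N\irn zF(z)\,dz.
\]
These potentials form a precompact subset of $E$. If a sequence of such functions $F$ converges a.e., then $A$ and $B$ converge, and the potentials converge in $E$ and in $D^{1,2}(\rn)$.
\item[$(ii)$] If $|c|\le C_0\jb{\,\cdot\,}^{-7/2}$ and $h\in D^{1,2}(\rn)$ solves $-\Delta h=ch$, then $h\in E$, $h=\Gamma*(ch)$ and $\|h\|_E\le C(N,C_0)|h|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: For $|z|\le|y|/2$ we have $|\Gamma(y-z)-\Gamma(y)+z\cdot\nabla\Gamma(y)|\le C|z|^2|y|^{-N}$. The integral of this against $|F|$ is $O(|y|^{1/2-N})$. Over $|z|>|y|/2$, each of the three terms separately contributes $O(|y|^{1/2-N})$. The remaining claims follow from this expansion, local $C^1$ bounds and dominated convergence; note that $F$ converges in $L^{2N/(N+2)}(\rn)$.

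$(ii)$: By local estimates, $h$ is bounded and tends to $0$ at infinity. So $h=\Gamma*(ch)$ by Liouville's theorem. By \eqref{conv}, a bound $|h|\le C\jb{\,\cdot\,}^{-\gamma}$ with $\gamma\ge0$ improves to one with exponent $\min\{\gamma+1,N-2\}$. Start from $\gamma=0$ and iterate.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $p\in[p_1,2^*]$ and let $u$ be a positive solution of \eqref{main}. Then $u\in E\cap W^{2,s}_{loc}(\rn)$ for all $s<\infty$, $u=\Gamma*(Qu^{p-1})$, and $|x|^{N-2}u(x)$ has a positive limit as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Local regularity follows from \cite{BK}. Outside $\overline\Omega$ the function $u$ is subharmonic and lies in $L^{2^*}$. So it tends to $0$ at infinity, and $u\le C|x|^{2-N}$ by comparison. Liouville's theorem gives the integral equation, and Lemma~\ref{lem:potential} gives the existence of the limit. For large $|x|$ we have $\Delta u\le C|x|^{-7/2}u$, whereas $\phi:=|x|^{2-N}+|x|^{1-N}$ satisfies $\Delta\phi=(N-1)|x|^{-N-1}\ge C|x|^{-7/2}\phi$. Hence $u\ge c\phi$ near infinity for some $c>0$.
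\end{proof}

Conversely, every positive $u\in E$ with $u=\Gamma*(Qu^{p-1})$ solves \eqref{main}. The case $G=0$ of the first identity below is the Poho\v zaev identity of \cite{CFS}.

\begin{lemma}\label{lem:poho}
Let $u\in E$ be positive and satisfy $-\Delta u=Qu^{p-1}+G$ with $G\in C_c^\infty(\rn)$. Then, for every $z\in\rn$,
\begin{equation}\label{poho}
\frac{N-2}4(2^*-p)\irn Qu^p-\int_{\partial\Omega}u^p\,(x-z)\cdot\nu=\frac p2\irn G\,\Big((x-z)\cdot\nabla u+\frac{N-2}2u\Big).
\end{equation}
If $G=0$ and $h\in D^{1,2}(\rn)$ solves $-\Delta h=(p-1)Qu^{p-2}h$, then
\begin{equation}\label{poholin}
\irn Qu^{p-1}h=0\qquad\text{and}\qquad\int_{\partial\Omega}u^{p-1}h\,(x-z)\cdot\nu=0.
\end{equation}
\end{lemma}

\begin{proof}
By scaled interior estimates, the derivatives of $u$ and $h$ of order $j\le2$ are $O(|x|^{2-N-j})$ at infinity. So there are no boundary terms at infinity. Multiply the equation by $(x-z)\cdot\nabla u+\frac{N-2}2u$. The left-hand side integrates to zero, and
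\[
\irn Qu^{p-1}(x-z)\cdot\nabla u=\frac2p\int_{\partial\Omega}u^p(x-z)\cdot\nu-\frac Np\irn Qu^p.
\]
This gives \eqref{poho}. Now let $G=0$ and $\mathcal L:=-\Delta-(p-1)Qu^{p-2}$. In the sense of distributions,
\[
\mathcal Lu=(2-p)Qu^{p-1},\qquad\mathcal L\Big((x-z)\cdot\nabla u+\frac{2u}{p-2}\Big)=-2u^{p-1}\,(x-z)\cdot\nu\ \mathcal H^{N-1}|_{\partial\Omega}.
\]
Testing with $h$ yields \eqref{poholin}.
\end{proof}

The function $\psi$ enters through the following consequences of the divergence theorem in $\rn\smallsetminus\overline\Omega$:
\begin{equation}\label{psi}
\int_{\partial\Omega}\frac{\nu}{|x-\xi|^{2N}}=\nabla\psi(\xi),\qquad\int_{\partial\Omega}\frac{(x-\xi)\cdot\nu}{|x-\xi|^{2N}}=N\psi(\xi)>0.
\end{equation}

\subsection{An a priori bound near the interface}

\begin{proposition}\label{prop:boundary}
There are $d,C>0$, depending only on $\Omega$, with the following property. Every positive solution of \eqref{main} with $p\in[p_1,2^*]$ satisfies $u(x)\le C$ whenever $\dist(x,\rn\smallsetminus\Omega)<2d$.
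\end{proposition}

\begin{proof}
Choose $r>0$ so small that, in suitable orthonormal coordinates centered at any given point of $\partial\Omega$, the set $\Omega\cap B_{20r}(0)$ is the part of $B_{20r}(0)$ above the graph of a function with Lipschitz constant $\frac1{100}$. Fix such coordinates and a point $z\in B_{r/4}(-re_N)$. For $0<\lambda\le2r$, let $x^\lambda:=z+\lambda^2(x-z)/|x-z|^2$.

\smallskip
{\sl Step 1. We have $Q(x^\lambda)\ge Q(x)$ in $B_\lambda(z)\smallsetminus\{z\}$, with strict inequality on an open set.}
If $x\in\Omega\cap B_\lambda(z)$, then $(x-z)\cdot e_N\ge\frac7{10}r$. Hence $|x^\lambda-z|<6r$, and $x^\lambda$ is reached from $x$ by moving along a unit vector whose last component is at least $\frac7{20}$. So $x^\lambda\in\Omega$. On the other hand, the points close to $10re_N$ lie in $\Omega$, and their inverses lie in $B_{r/2}(z)$, which does not meet $\Omega$.

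\smallskip
{\sl Step 2. With $\alpha:=\frac2{p-2}$, the function $|x-z|^\alpha u(x)$ is nondecreasing along the rays from $z$ inside $B_{2r}(z)$.}
On $\mathbb R\times\mathbb S^{N-1}$, the function $W(t,\theta):=e^{\alpha t}u(z+e^t\theta)$ solves
\[
W_{tt}-mW_t+\Delta_\theta W+\alpha(\alpha+2-N)W+QW^{p-1}=0,\qquad m:=2\alpha-(N-2)\ge0.
\]
For $s=\ln\lambda$ and $t<s$, put $D^s(t,\theta):=W(2s-t,\theta)-W(t,\theta)$. By Step~1,
\begin{equation}\label{reflect}
D^s_{tt}+mD^s_t+\Delta_\theta D^s+c\,D^s\le-2mW_t\qquad\text{for }t<s,
\end{equation}
where $c$ is locally bounded in $\{t\le s\}$, and the inequality is strict on an open set. For $x=z+e^t\theta$ we also have
\begin{equation}\label{end}
e^{-\alpha t}D^s(t,\theta)=\lambda^{-2\alpha}|x^\lambda-z|^{2\alpha}u(x^\lambda)-u(x).
\end{equation}

Since $u(z)>0$, there is $t_0$ such that $W_t>0$ for $t\le t_0$. Hence $D^s>0$ where $2s-t\le t_0$. Where $2s-t\ge t_0$, the quantity $|x^\lambda-z|^{2\alpha}u(x^\lambda)$ has a positive lower bound by Lemma~\ref{lem:decay}, so \eqref{end} is positive if $\lambda$ is small. Thus $D^s>0$ for all sufficiently negative $s$.

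Let $\bar s$ be the supremum of those $s\le\ln2r$ such that $D^{s'}\ge0$ for all $s'\le s$. Then $W_t\ge0$ for $t\le\bar s$, and it suffices to show that $\bar s=\ln2r$. Suppose not. For $s=\bar s$ the right-hand side of \eqref{reflect} is nonpositive. The strong maximum principle and Hopf's lemma give $D^{\bar s}>0$ for $t<\bar s$, and $W_t(\bar s,\cdot)>0$.

We claim that \eqref{end} is positive near $x=z$, uniformly for $s$ near $\bar s$. If $m>0$, it tends to $+\infty$ as $x\to z$, by Lemma~\ref{lem:decay}. If $m=0$, it extends to a function which is continuous in $(x,s)$ up to $x=z$. For $s=\bar s$ this function is positive in a punctured neighborhood of $z$, where it solves an equation $\Delta w=\tilde cw$ with $\tilde c$ bounded. The singularity is removable, so it is positive at $z$ as well. The claim follows. By compactness, $D^s\ge0$ for all $s$ slightly larger than $\bar s$. This is a contradiction.

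\smallskip
{\sl Step 3. Conclusion.}
Let $x\in B_{r/20}(0)$ and $y\in B:=B_{r/20}(\frac r2e_N)\subset\Omega$. The point $z:=3x-2y$ lies in $B_{r/4}(-re_N)$. Moreover $x-z=\frac23(y-z)$ and $|y-z|<2r$. By Step~2, $u(y)^{p-2}\ge\frac49u(x)^{p-2}$. Thus $-\Delta u\ge\frac49u(x)^{p-2}u$ in $B$, so $\frac49u(x)^{p-2}$ cannot exceed the first Dirichlet eigenvalue of $B$. This bounds $u$ within distance $r/20$ of $\partial\Omega$. The bound extends to $\rn\smallsetminus\Omega$ because $u$ is subharmonic there and tends to $0$ at infinity.
\end{proof}

\section{The almost critical problem}\label{sec:almost}

\subsection{Asymptotic behavior of positive solutions}

We start with the moving sphere lemma behind the Harnack inequalities of \cite{CL,LZ}.

\begin{lemma}\label{lem:spheres}
Let $2<p\le2^*$ and $0<\Lambda<R$. Let $v\in C^2(\overline{B_R(0)})$ solve $-\Delta v=v^{p-1}$ with $0<v\le1$. If $\min_{|y|=R}v>(\Lambda/R)^{N-2}$, then
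\[
v^\Lambda(y):=\Big(\frac\Lambda{|y|}\Big)^{N-2}v\Big(\frac{\Lambda^2y}{|y|^2}\Big)\le v(y)\qquad\text{for }\Lambda\le|y|\le R.
\]
\end{lemma}

\begin{proof}
Let $\lambda\le\Lambda$. In the annulus $\lambda\le|y|\le R$ we have
\[
-\Delta v^\lambda=(\lambda/|y|)^{(N-2)(2^*-p)}(v^\lambda)^{p-1}\le(v^\lambda)^{p-1},
\]
and $v^\lambda<v$ on $|y|=R$. The inequality $v^\lambda\le v$ holds for small $\lambda$, because $|y|^{(N-2)/2}v$ increases along rays near $0$ and $v^\lambda\le(\lambda/|y|)^{N-2}$. Whenever it holds, the strong maximum principle and Hopf's lemma give $v^\lambda<v$ for $\lambda<|y|\le R$, and $\partial_r(v-v^\lambda)>0$ on $|y|=\lambda$. So the set of $\lambda\in(0,\Lambda]$ for which it holds is nonempty, open and closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compactness}]
We write $p=p_k$, $\tau_k:=2^*-p_k$ and $M_k:=|u_k|_\infty=u_k(x_k)$. By Lemma~\ref{lem:decay},
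\[
u_k\le\Gamma*(\chi_\Omega u_k^{p-1})\le CM_k^{p-1}\jb{\,\cdot\,}^{2-N}.
\]
In particular $M_k\ge c>0$. If $(M_k)$ is bounded, Lemma~\ref{lem:potential} gives a subsequence converging to a nontrivial nonnegative solution. This solution is positive by the strong maximum principle, so $(a)$ holds.

Assume now that $M_k\to\infty$. By Proposition~\ref{prop:boundary}, $B_{2d}(x_k)\subset\Omega$ for large $k$, and we may assume that $x_k\to\xi\in\Omega$. Set
\[
v_k(y):=\frac{u_k(x_k+\eps_ky)}{M_k},\qquad\Omega_k:=\frac{\Omega-x_k}{\eps_k},\qquad m_k:=M_k\eps_k^{N-2},\qquad g_k:=\frac{u_k}{m_k}.
\]
Then $-\Delta v_k=Q_{\Omega_k}v_k^{p-1}$ and $0<v_k\le v_k(0)=1$. By (F1), $v_k\to U$ in $C^1_{loc}(\rn)$. By \eqref{exponents}, $m_k\to0$. Note also that $m_k^{-1}u_k^{p-1}\,dx=v_k^{p-1}\,dy$ under the change of variables $x=x_k+\eps_ky$.

\smallskip
{\sl Step 1. We show that}
\begin{equation}\label{sharp}
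\limsup_{k\to\infty}\ \min_{|x-x_k|=d}g_k\le\rho^{N-2}d^{2-N}=\gamma_Nd^{2-N}\irn U^{2^*-1}.
\end{equation}
The equality holds because $U=\Gamma*U^{2^*-1}$. If the inequality fails, then Lemma~\ref{lem:spheres} applies to a subsequence of $(v_k)$, with $R=d/\eps_k$ and a fixed $\Lambda>\rho$. In the limit, $U^\Lambda\le U$ for $|y|\ge\Lambda$. Multiplying by $|y|^{N-2}$ and letting $|y|\to\infty$ gives $\Lambda\le\rho$, a contradiction.

\smallskip
{\sl Step 2. The exterior contribution is negligible.}
By Proposition~\ref{prop:boundary}, $-\Delta g_k+Cg_k\ge0$ in $\rn$. The weak Harnack inequality \cite[Theorem~8.18]{GT} and \eqref{sharp} show that $(g_k)$ is bounded in $L^1_{loc}(\rn)$. In a fixed neighborhood of $\partial\Omega$ we have $|\Delta g_k|\le Cg_k$, so $g_k\le C$ on $\partial\Omega$ by \cite[Theorem~9.20]{GT}. By subharmonicity, $g_k\le C|x-\xi|^{2-N}$ in $\rn\smallsetminus\Omega$. Hence
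\[
m_k^{-1}u_k^{p-1}=m_k^{p-2}g_k^{p-1}\to0\quad\text{in }(L^1\cap L^\infty)(\rn\smallsetminus\Omega).
\]
Consequently $g_k=\Gamma*(\chi_\Omega m_k^{-1}u_k^{p-1})+o(1)$ uniformly in $\rn$.

\smallskip
{\sl Step 3. The bubble carries all the mass.}
Fix $L>0$. For $|x-x_k|=d$, Step~2 gives
\[
g_k(x)\ge\gamma_Nd^{2-N}\int_{B_L(0)}U^{2^*-1}+\gamma_N(\operatorname{diam}\Omega)^{2-N}\int_{\Omega_k\smallsetminus B_L(0)}v_k^{p-1}+o(1).
\]
Compare this with \eqref{sharp}, and use Step~2 for the integral over $\rn\smallsetminus\Omega_k$. We obtain
\begin{equation}\label{tight}
\limsup_{k\to\infty}\int_{|y|>L}v_k^{p-1}\le C\int_{|y|>L}U^{2^*-1},
\end{equation}
with $C$ independent of $L$.

\smallskip
{\sl Step 4. The sequence $(v_k)$ is bounded in $E$.}
We claim that for each $\eta\in(0,1)$ there is $L\geq1$ such that $|y|^2v_k(y)^{p-2}\le\eta$ for all $|y|\ge L$ and $k\ge L$. Otherwise, along a subsequence, there are points $y_k$ with $|y_k|\to\infty$ and $|y_k|^2v_k(y_k)^{p-2}>\eta$. Let $z_k$ maximize
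\[
\big(\tfrac12|y_k|-|y-y_k|\big)^2v_k(y)^{p-2}\qquad\text{over }|y-y_k|\le\tfrac12|y_k|.
\]
Put $t_k:=v_k(z_k)\le1$ and $r_k:=\frac14\sqrt\eta\,t_k^{-(p-2)/2}$. The ball $B_{r_k}(z_k)$ is contained in $B_{|y_k|/2}(y_k)$, and $v_k^{p-2}\le4t_k^{p-2}\le r_k^{-2}$ in it. By Harnack's inequality, $v_k\ge ct_k$ in $B_{r_k/2}(z_k)$. Using \eqref{exponents},
\[
\int_{|y|>|y_k|/2}v_k^{p-1}\ge c_\eta\,t_k^{\,1-(N-2)(p-2)/2}\ge c_\eta>0.
\]
This contradicts \eqref{tight} and proves the claim.

Let $\gamma:=\frac{(N-2)(N+1)}{N+2}$ and $T_k:=\sup\jb y^\gamma v_k(y)<\infty$. The claim gives $v_k^{p-1}\le\chi_{B_L(0)}+4\eta T_k\jb{\,\cdot\,}^{-2-\gamma}$. Since $v_k\le\Gamma*v_k^{p-1}$, \eqref{conv} yields $T_k\le C_L+4C_\gamma\eta T_k$. Taking $\eta$ small, we see that $(T_k)$ is bounded. As $\gamma(p-1)\to N+1$, one more application of \eqref{conv} bounds $\|v_k\|_E$.

\smallskip
{\sl Step 5. Conclusion.}
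Lemma~\ref{lem:potential} now applies to $F_k=Q_{\Omega_k}v_k^{p-1}\to U^{2^*-1}$. It shows that $v_k\to U$ in $E$ and in $D^{1,2}(\rn)$. The first moment of $U^{2^*-1}$ vanishes, so
\begin{equation}\label{outer}
g_k(x)=a_k|x-x_k|^{2-N}+o(\eps_k)\quad\text{uniformly on }\partial\Omega,\qquad a_k\to\rho^{N-2}.
\end{equation}
Apply \eqref{poho} with $G=0$ and $z=x_k$. Since $\irn Qu_k^p=M_k^p\eps_k^N(\sigma+o(1))$, we get from \eqref{psi} and \eqref{outer} that
\[
\tau_k=\big(c_N\psi(\xi)+o(1)\big)\,\eps_k^{N-(N-2)\tau_k}.
\]
Therefore $\tau_k>0$, $\eps_k^{\tau_k}\to1$ and $M_k\eps_k^{(N-2)/2}\to1$. Hence
\begin{equation}\label{rate}
\tau_k\,\eps_k^{-N}\to c_N\psi(\xi).
\end{equation}
As \eqref{poho} holds for every $z$, we also have $\int_{\partial\Omega}g_k^p\,\nu=0$. By \eqref{psi}, \eqref{outer} and \eqref{rate},
\begin{equation}\label{location}
\nabla\psi(x_k)=o(\eps_k).
\end{equation}
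All the statements in $(b)$ follow.
\end{proof}

\subsection{Uniqueness and nondegeneracy of concentrating solutions}

As in \cite{DLY}, we apply Poho\v zaev identities to the difference of two solutions.

\begin{proposition}\label{prop:unique}
Let $\xi$ be a nondegenerate critical point of $\psi$, and let $p_k<2^*$ with $p_k\to2^*$. If $u_k$ and $\tilde u_k$ are positive solutions of \eqref{main} with $p=p_k$ which concentrate at $\xi$, then $u_k=\tilde u_k$ and $u_k$ is nondegenerate for large $k$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof, with tildes for $\tilde u_k$. By \eqref{rate}, $\tilde\eps_k/\eps_k\to1$. By \eqref{location} and the nondegeneracy of $\xi$, $|x_k-\xi|+|\tilde x_k-\xi|=o(\eps_k)$. So we may rescale both solutions about $\xi$, and redefine
\[
v_k:=M_k^{-1}u_k(\xi+\eps_k\,\cdot\,),\qquad\tilde v_k:=M_k^{-1}\tilde u_k(\xi+\eps_k\,\cdot\,),\qquad\Omega_k:=\eps_k^{-1}(\Omega-\xi).
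\]
Both $v_k$ and $\tilde v_k$ solve \eqref{main} for the set $\Omega_k$ and converge to $U$ in $E$.

Suppose that the statement fails along a subsequence. If $v_k\ne\tilde v_k$, let $h_k:=(v_k-\tilde v_k)/|v_k-\tilde v_k|_\infty$. If $v_k=\tilde v_k$ is degenerate, let $h_k$ be a solution of the linearized equation with $|h_k|_\infty=1$. Put $v_{k,t}:=tv_k+(1-t)\tilde v_k$ and
\[
c_k:=(p-1)\int_0^1v_{k,t}^{p-2}\,dt,\qquad e_k:=\int_0^1v_{k,t}^{p-1}\,dt.
\]
In both cases $-\Delta h_k=Q_{\Omega_k}c_kh_k$. Moreover, by \eqref{poho} in the first case and by \eqref{poholin} in the second,
\begin{equation}\label{difference}
\int_{\partial\Omega_k}e_kh_k\,y\cdot\nu=\frac{N-2}4\,\tau_k\irn Q_{\Omega_k}e_kh_k,\qquad\int_{\partial\Omega_k}e_kh_k\,\nu=0.
\end{equation}
By Lemma~\ref{lem:potential} and (F2), a subsequence of $(h_k)$ converges in $E$ to $h=b_0Z_0+b\cdot\nabla U$, and $|h|_\infty=1$.

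For $x\in\partial\Omega$ and $y=(x-\xi)/\eps_k$, Lemma~\ref{lem:potential} and \eqref{rate} give
\begin{align*}
e_k(y)&=\kappa_k\,\eps_k^{N+2}\big(|x-\xi|^{-N-2}+O(\eps_k)\big),\\
h_k(y)&=\eps_k^{N-2}\big(A_k|x-\xi|^{2-N}+\eps_kB_k\cdot\nabla_x|x-\xi|^{2-N}+o(\eps_k)\big).
\end{align*}
Here $\kappa_k\to\rho^{N+2}$, and $A_k,B_k$ converge to the corresponding coefficients of $h$. These are
\[
A=-\tfrac{N-2}2\rho^{N-2}b_0\qquad\text{and}\qquad B=\rho^{N-2}b.
\]
By \eqref{psi}, the left-hand side of the first identity in \eqref{difference} equals $\eps_k^N(N\rho^{N+2}\psi(\xi)A+o(1))$. The right-hand side is $o(\eps_k^N)$, by \eqref{rate} and because $\irn U^{2^*-1}h=0$. Hence $A=0$.

Differentiating the first formula in \eqref{psi}, we can write the second identity in \eqref{difference} as
\[
0=A_k\big(\nabla\psi(\xi)+O(\eps_k)\big)-\frac{\eps_k}{2^*}D^2\psi(\xi)B+o(\eps_k).
\]
Since $\nabla\psi(\xi)=0$ and $A_k\to0$, we get $D^2\psi(\xi)B=0$. So $B=0$, and therefore $h=0$. This is a contradiction.
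\end{proof}

\subsection{Existence of concentrating solutions}

Concentrating solutions were constructed in \cite{CPS}. We include a short proof of the statement that we need.

\begin{proposition}\label{prop:bubble}
If $\xi$ is a nondegenerate critical point of $\psi$, then for all $p<2^*$ close to $2^*$ there are positive solutions of \eqref{main} which concentrate at $\xi$ as $p\to2^*$.
\end{proposition}

\begin{proof}
For $\zeta$ near $\xi$ and $\eps\ge0$, let $Q_{\eps,\zeta}:=Q(\zeta+\eps\,\cdot\,)$. Thus $Q_{0,\zeta}\equiv1$. Fix a nontrivial function $0\le\chi\in C_c^\infty(\rn)$, and consider the system
\begin{equation}\label{reduction}
v=\Gamma*\Big(Q_{\eps,\zeta}v^{p-1}+\sum_{j=0}^Nc_j\chi Z_j\Big),\qquad\irn\chi Z_j(v-U)=0\quad(0\le j\le N),
\end{equation}
for $(v,c)$ near $(U,0)$ in $E\times\mathbb R^{N+1}$. Such $v$ are positive. By Lemma~\ref{lem:potential}, the map defining \eqref{reduction} and its derivative in $(v,c)$ are continuous in all variables. At $(v,c,\eps,p)=(U,0,0,2^*)$ this derivative is Fredholm of index zero. It is injective: testing the linearized equation with the $Z_j$ gives $c=0$, and then (F2) and the constraints apply. The implicit function theorem gives a solution $(v,c)$ which depends continuously on $(\eps,\zeta,p)$ and equals $(U,0)$ when $(\eps,p)=(0,2^*)$.

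Apply \eqref{poho} to $v$, the set $\Omega':=(\Omega-\zeta)/\eps$ and $G=\sum c_j\chi Z_j$. Suppose that
\begin{equation}\label{reduced}
\int_{\partial\Omega'}v^p\nu=0\qquad\text{and}\qquad\int_{\partial\Omega'}v^p\,y\cdot\nu=\frac{N-2}4(2^*-p)\irn Q_{\eps,\zeta}v^p.
\end{equation}
Then $G$ is orthogonal in $L^2$ to $y\cdot\nabla v+\frac{N-2}2v$ and to each $\partial_iv$. On the support of $\chi$ these functions are close to $Z_0,\dots,Z_N$. So $c=0$.

Take $\eps^N=t(2^*-p)$, with $(\zeta,t)$ in a small closed ball around $(\xi,1/(c_N\psi(\xi)))$. Since $v\to U$ in $E$, it follows from \eqref{psi} that \eqref{reduced} takes the form
\[
\nabla\psi(\zeta)=o(1),\qquad c_Nt\,\psi(\zeta)-1=o(1).
\]
The errors are continuous in $(\zeta,t)$ and tend to $0$ uniformly as $p\to2^*$. The limit system has a nondegenerate zero at the center of the ball. By Brouwer degree, \eqref{reduced} has solutions converging to this center. The functions $\eps^{-2/(p-2)}v((\,\cdot\,-\zeta)/\eps)$ are the required solutions.
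\end{proof}

\section{Existence in noncontractible sets}\label{sec:existence}

In this section $q:=2^*$. On the sphere $\Sigma:=\{u\in D^{1,2}(\rn):\|u\|=1\}$ we consider the $C^2$ functional
\[
K(u):=\irn Q(u^+)^q,\qquad\text{and we set}\qquad k_1:=\sigma^{-\frac2{N-2}}=S^{-q/2},\qquad k_2:=(2\sigma)^{-\frac2{N-2}}.
\]
Sobolev's inequality, and testing with bubbles concentrated in $\Omega$, show that $\sup_\Sigma K=k_1$. If $u$ is a critical point of $K|_\Sigma$ at a level $c>0$, then $w=c^{-1/(q-2)}u$ is a positive solution of \eqref{main} with $p=q$, and $\|w\|^2=c^{-(N-2)/2}$. So we look for critical values in $(k_2,k_1)$.

\subsection{Compactness below two bubbles}

\begin{lemma}\label{lem:PS}
Let $(w_k)$ satisfy $-\Delta w_k-Q(w_k^+)^{q-1}\to0$ in the dual of $D^{1,2}(\rn)$, and $\|w_k\|^2\to\ell\in(0,2\sigma)$. After passing to a subsequence, either $\ell>\sigma$ and $(w_k)$ converges strongly, or $\ell=\sigma$ and $\|w_k-U_{\eps_k,\xi_k}\|\to0$ with $\eps_k\to0$ and $\dist(\xi_k,\Omega)\to0$. In particular, $K|_\Sigma$ satisfies the Palais--Smale condition at every level in $(k_2,k_1)$.
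\end{lemma}

\begin{proof}
Since $\irn Q(w_k^+)^q\to\ell>0$, (F3) gives $\tilde w_k:=\eps_k^{(N-2)/2}w_k(\xi_k+\eps_k\,\cdot\,)\rightharpoonup w\ne0$. If $(\ln\eps_k,\xi_k)$ has a bounded subsequence, we may take $\eps_k=1$ and $\xi_k=0$. As $\Omega$ is bounded and smooth, a subsequence of $Q_k:=Q(\xi_k+\eps_k\,\cdot\,)$ converges a.e. to a function $Q_\infty$. In the bounded case $Q_\infty=Q$. Otherwise $Q_\infty$ is $1$, $-1$, or $Q_H$ for a half-space $H$.

The limit solves $-\Delta w=Q_\infty(w^+)^{q-1}$. Hence $w>0$, $Q_\infty\not\equiv-1$ and, by Sobolev's inequality, $\|w\|^2\ge\sigma$. By the Brezis--Lieb lemma, $r_k:=\tilde w_k-w$ satisfies
\[
\|r_k\|^2=\irn Q_k(r_k^+)^q+o(1)\le S^{-q/2}\|r_k\|^q+o(1).
\]
Since $\|r_k\|^2\to\ell-\|w\|^2<\sigma$, this forces $r_k\to0$.

Suppose that $Q_\infty=Q_H$, and let $e$ be the normal to $H$. Test the equation with $\phi(\cdot/R)\,\partial_ew$, where $\phi$ is a cut-off function, and let $R\to\infty$. This gives $\int_{\partial H}w^q=0$, which is impossible. If $Q_\infty=Q$, then $\|w\|^2<\irn w^q$, so $\ell>\sigma$ and the first alternative holds. If $Q_\infty\equiv1$, then $\eps_k\to0$ and $\dist(\xi_k,\Omega)\to0$. By (F1), the second alternative holds after adjusting $\eps_k$ and $\xi_k$.
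\end{proof}

Fix $r>0$ so small that the inclusions
\[
M:=\{x\in\Omega:\dist(x,\partial\Omega)\ge3r\}\ \subset\ \Omega\ \subset\ \Omega^+:=\{x\in\rn:\dist(x,\Omega)<r\}
\]
are homotopy equivalences. On $\{u\in\Sigma:K(u)>0\}$ define the continuous map
\[
\beta(u):=\frac{\int_\Omega x\,(u^+)^q}{\int_\Omega(u^+)^q}.
\]

\begin{lemma}\label{lem:barycenter}
There is $b\in(k_2,k_1)$ such that $\beta(u)\in\Omega^+$ whenever $u\in\Sigma$ and $K(u)\ge b$.
\end{lemma}

\begin{proof}
Let $u_k\in\Sigma$ with $K(u_k)\to k_1$. By Ekeland's principle, $(u_k)$ is at distance $o(1)$ from a Palais--Smale sequence at the level $k_1$. By Lemma~\ref{lem:PS}, along a subsequence, $\|\sqrt\sigma\,u_k-U_{\eps_k,\xi_k}\|\to0$ with $\eps_k\to0$ and $\xi_k\to\xi\in\overline\Omega$. As $\int_\Omega(u_k^+)^q\ge K(u_k)$ stays away from $0$, we get $\beta(u_k)\to\xi$. The statement follows.
\end{proof}

\subsection{The two-bubble estimate}

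Fix $\xi_0\in\Omega$ with $\dist(\xi_0,\partial\Omega)=r$. Define $H_\eps:M\times[0,1]\to\Sigma$ by
\[
H_\eps(\xi,t):=\frac{(1-t)U_{\eps,\xi}+tU_{\eps,\xi_0}}{\|(1-t)U_{\eps,\xi}+tU_{\eps,\xi_0}\|},\qquad\text{and let}\qquad\iota:=H_\eps(\,\cdot\,,0).
\]
This is a homotopy from $\iota$ to a constant map.

\begin{lemma}\label{lem:two}
If $\eps$ is small enough, then $K\circ H_\eps>k_2$, $K\circ\iota>b$, and $\beta\circ\iota$ is homotopic in $\Omega^+$ to the inclusion of $M$.
\end{lemma}

\begin{proof}
As $\eps\to0$, we have $K(\iota(\xi))\to k_1$ and $\beta(\iota(\xi))\to\xi$ uniformly on $M$. This gives the last two statements.

Write $U_1:=U_{\eps,\xi}$, $U_2:=U_{\eps,\xi_0}$, $s:=1-t$ and $u:=sU_1+tU_2$. The balls $B_1:=B_r(\xi)$ and $B_2:=B_r(\xi_0)$ are disjoint and contained in $\Omega$. The interaction
\[
I:=\irn\nabla U_1\cdot\nabla U_2=\irn U_1^{q-1}U_2=\irn U_2^{q-1}U_1
\]
satisfies $C^{-1}\eps^{N-2}\le I\le C\eps^{N-2}$. Since $U_{\eps,\zeta}\le C\eps^{(N-2)/2}|x-\zeta|^{2-N}$, we also have
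\[
\int_{\rn\smallsetminus B_i}U_i^{q-1}(U_1+U_2)=O(\eps^N),\qquad\int_{\rn\smallsetminus\Omega}u^q=O(\eps^N).
\]
In $B_1$ we use $u^q\ge(sU_1)^q+q(sU_1)^{q-1}tU_2$, and in $B_2$ the symmetric inequality. This gives
\[
\irn Qu^q\ge(s^q+t^q)\sigma+q(s^{q-1}t+st^{q-1})I+O(\eps^N),\qquad\|u\|^2=(s^2+t^2)\sigma+2stI.
\]
Hence, uniformly in $(\xi,t)$,
\[
K(H_\eps(\xi,t))\ge k_1\,\frac{s^q+t^q}{(s^2+t^2)^{q/2}}\left[1+\frac{qI}\sigma\left(\frac{s^{q-1}t+st^{q-1}}{s^q+t^q}-\frac{st}{s^2+t^2}\right)+o(I)\right].
\]
The factor in front of the square bracket is at least $k_2$, with equality only at $t=\frac12$. The expression in parentheses equals $\frac12$ at $t=\frac12$. So, for small $\eps$, the square bracket exceeds $1$ in a fixed neighborhood of $t=\frac12$. Outside this neighborhood it suffices to note that the bracket tends to $1$.
\end{proof}

\subsection{Critical and slightly supercritical solutions}

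\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Fix $\eps$ as in Lemma~\ref{lem:two}. Choose $a\in(k_2,b)$ and $\eta>0$ such that
\[
K\circ H_\eps\ge a+2\eta,\qquad K\circ\iota\ge b+2\eta,\qquad b+2\eta<k_1.
\]
All superlevel sets below are taken in $\Sigma$.

\smallskip
{\sl Step 1. Let $\tilde K\in C^1(\Sigma)$ satisfy $\sup_\Sigma|\tilde K-K|<\eta$ and the Palais--Smale condition at all levels in $[a+\eta,b+\eta]$. Then $\tilde K$ has a critical value in this interval.}
Otherwise, the deformation lemma gives a retraction $R$ of $\{\tilde K\ge a+\eta\}$ onto $\{\tilde K\ge b+\eta\}$. The first set contains the image of $H_\eps$. The second one contains $\iota(M)$ and is contained in $\{K\ge b\}$. So $\beta\circ R\circ H_\eps$ is a homotopy in $\Omega^+$ from $\beta\circ\iota$ to a constant map. Since $\beta\circ\iota$ is a homotopy equivalence, $\Omega$ is contractible, contrary to our assumption.

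\smallskip
{\sl Step 2. Proof of $(i)$.}
Existence follows from Step~1 with $\tilde K=K$, and Lemma~\ref{lem:PS}. Next, assume that the solutions with $\sigma<\|u\|^2<2\sigma$ are nondegenerate. Then so are the critical points of $K|_\Sigma$ with values in $(k_2,k_1)$. Choose regular values $a'<b'$ with $a'\in[a,a+\eta]$ and $b'\in[b,b+\eta]$. In reduced homology, $\iota_*$ is injective as a map into $\tilde H_j(\{K\ge b'\})$, and it is zero as a map into $\tilde H_j(\{K\ge a'\})$. By the exact sequence of the pair,
\[
\dim H_{j+1}\big(\{K\ge a'\},\{K\ge b'\}\big)\ge\dim\tilde H_j(\Omega)\qquad\text{for every }j\ge0.
\]
The Morse inequalities for $-K$ give at least $b(\Omega)-1$ critical points.

\smallskip
{\sl Step 3. A truncated functional.}
Let $\mathcal C$ be the set of critical points of $K|_\Sigma$ with values in $[a,b+2\eta]$. It is compact by Lemma~\ref{lem:PS}, and bounded in $E$ by Theorem~\ref{thm:compactness}. Fix $L>\sup_{\mathcal C}\|u\|_E$. For $p$ near $q$ define
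\[
f_p(x,s):=(s^+)^{q-1}+t^{p-1}-t^{q-1},\quad\text{where }t:=\min\{s^+,L\jb x^{2-N}\},
\qquad
K_p(u):=q\irn Q\int_0^{u(x)}f_p(x,s)\,ds\,dx.
\]
Then $f_p\ge0$, and $f_p(x,s)=s^{p-1}$ for $0\le s\le L\jb x^{2-N}$. Furthermore,
\[
|f_p(x,s)-(s^+)^{q-1}|\le C|p-q|\jb x^{-N-1}.
\]
Hence, as $p\to q$, the functional $K_p-K$ and its derivative tend to $0$ uniformly on bounded sets. This derivative maps weakly convergent sequences to strongly convergent ones.

We claim that, for $p$ close to $q$, $K_p|_\Sigma$ satisfies the Palais--Smale condition at all levels in $[a+\eta,b+\eta]$. By Lemma~\ref{lem:PS}, the gradient of $K|_\Sigma$ is bounded away from zero on the set where $a\le K\le b+2\eta$ and $\dist(\cdot,\mathcal C)\ge\frac14$. So, if $p$ is close to $q$, a Palais--Smale sequence $(u_k)$ for $K_p$ has a subsequence contained in a ball of radius $\frac13$. We may assume that $u_k\rightharpoonup u$ and that $K_p'(u_k)u_k\to\mu\ge qk_2$. Then $\|u_k-u\|\le\frac23$ and $K_p'(u)u=\mu\|u\|^2$. By the Brezis--Lieb lemma,
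\[
\mu\|u_k-u\|^2=q\irn Q\big((u_k-u)^+\big)^q+o(1)\le qk_1\|u_k-u\|^q+o(1).
\]
A nonzero limit point of $\|u_k-u\|$ would thus be at least $(k_2/k_1)^{1/(q-2)}=2^{-1/2}>\frac23$. This proves the claim.

By Step~1, $K_p|_\Sigma$ has a critical point $u_p$ with $K(u_p)\in[a,b+2\eta]$. It solves
\[
-\Delta u_p=\lambda_pQf_p(x,u_p),\qquad\lambda_p^{-1}=K(u_p)+o(1)\quad\text{as }p\to q.
\]
Testing with the negative part of $u_p$ shows that $u_p\ge0$.

\smallskip
{\sl Step 4. Proof of $(ii)$.}
Let $p_k\to q$. Then $(u_{p_k})$ is a Palais--Smale sequence for $K|_\Sigma$, so a subsequence converges in $D^{1,2}(\rn)$ to some $u\in\mathcal C$. In particular, $(u_{p_k}^{q-2})$ converges in $L^{N/2}(\rn)$. The Brezis--Kato iteration \cite{BK} is therefore uniform in $k$, and $(u_{p_k})$ is bounded in $L^\infty_{loc}(\rn)$. Since
\[
u_{p_k}\le\lambda_{p_k}\,\Gamma*\big(\chi_\Omega f_{p_k}(\cdot,u_{p_k})\big),
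\]
it is bounded in $E$. By Lemma~\ref{lem:potential}, it converges to $u$ in $E$.

As $\|u\|_E<L$ and $(p_k)$ was arbitrary, we conclude that $\|u_p\|_E<L$ for all $p$ close to $q$. For these $p$ we have $f_p(x,u_p)=u_p^{p-1}$. So $\lambda_p^{1/(p-2)}u_p$ solves \eqref{main} and satisfies the stated bound. It is positive by the strong maximum principle.
\end{proof}

\section{The number of positive solutions}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\xi\in\Omega$ tend to $x_0\in\partial\Omega$. Rescaling by $\dist(\xi,\partial\Omega)$ and using dominated convergence, we find that $\psi(\xi)\to\infty$ and that $\dist(\xi,\partial\Omega)^{N+1}\nabla\psi(\xi)$ tends to a positive multiple of $\nu(x_0)$. So the critical points of $\psi$ form a compact set. Hence $n_\psi$ is finite, and $n_\psi\ge b(\Omega)$ by the Morse inequalities.

Let $u$ be a positive solution of \eqref{main} with $p=2^*$. By Lemma~\ref{lem:decay}, all functions close to $u$ in $E$ are positive. By Lemma~\ref{lem:potential}, the derivative of $v\mapsto v-\Gamma*(Qv^{p-1})$ at $(u,2^*)$ is a compact perturbation of the identity of $E$. It is invertible because $u$ is nondegenerate. By the implicit function theorem, $u$ has a neighborhood in $E$ which contains exactly one solution for each $p$ close to $2^*$. By Lemma~\ref{lem:potential}$(ii)$, this solution is nondegenerate. In particular, the positive solutions of the critical problem are isolated. So $n_*$ is finite by Theorem~\ref{thm:compactness}. Moreover $n_*\ge b(\Omega)-1$; this is trivial if $\Omega$ is contractible, and follows from Theorem~\ref{thm:existence} otherwise.

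Together with Proposition~\ref{prop:bubble}, we obtain $n_\psi+n_*$ distinct positive solutions for $p<2^*$ close to $2^*$. The concentrating ones are nondegenerate by Proposition~\ref{prop:unique}. Suppose that there is a further positive solution along a sequence $p_k\nearrow2^*$, and apply Theorem~\ref{thm:compactness}. Alternative $(a)$ contradicts the local uniqueness just proved, and alternative $(b)$ contradicts Proposition~\ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Let $\Omega$ be convex. Taking $z\in\Omega$ in \eqref{poho} shows that there is no positive solution for $p=2^*$. For $\theta\in\mathbb S^{N-1}$, the function $R(\xi,\theta):=\sup\{t>0:\xi+t\theta\in\Omega\}$ is smooth and concave in $\xi$, and
\[
\psi(\xi)=\frac1N\int_{\mathbb S^{N-1}}R(\xi,\theta)^{-N}\,d\theta.
\]
For a unit vector $e$, let $\partial_e$ denote the derivative in $\xi$ along $e$. Since $\partial_eR=-1$ at $\theta=e$,
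\[
\partial_e^2\psi(\xi)\ge(N+1)\int_{\mathbb S^{N-1}}R^{-N-2}(\partial_eR)^2\,d\theta>0.
\]
As $\psi\to\infty$ at $\partial\Omega$, it has exactly one critical point, which is nondegenerate. Theorem~\ref{thm:count} applies with $n_\psi=1$ and $n_*=0$.

Now let $\Omega$ be noncontractible. By \cite[Theorem~1.4 and Section~5]{CMSS}, problem \eqref{main} has a positive least energy solution $u_p$ for each $p\in(2,2^*)$, and $\|u_p\|^2\to\sigma$ as $p\nearrow2^*$. The solutions given by Theorem~\ref{thm:existence}$(ii)$ accumulate only at solutions of the critical problem, and these satisfy $\|u\|^2>\sigma$. So the two families are different for $p$ close to $2^*$.
\end{proof}

\begin{remark}
The table summarizes what has been shown about positive solutions of \eqref{main} for $p$ near $2^*$. The nonexistence statements follow from \eqref{poho} and refer to bounded solutions, which lie in $E$.
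\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
&\textbf{Any $\Omega$}&\textbf{Convex $\Omega$}&\textbf{Noncontractible $\Omega$}\\
\hline
$p<2^*$&at most one bubble&exactly one solution&at least two solutions\\
\hline
$p=2^*$&compact solution set&no solution&at least one solution\\
\hline
$p>2^*$&&no solution&at least one solution\\
\hline
\end{tabular}
\end{center}
\end{remark}

\end{document}
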